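\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\hP{\widehat{\mathbb{P}}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\tC{\mathrm{C}}
\def\tD{\mathrm{D}}
\DeclareMathOperator{\mar}{mar}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumptionS}{Assumption (S)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Hard edge universality for random walks in Weyl chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We condition $d$ independent random walks to stay forever in a Weyl chamber of type C or D and let $d$ grow with the time $n$. We prove that the lowest paths converge to the Bessel line ensemble of index $1/2$ or $-1/2$ whenever $(\log n)^A\le d\le n/(\log n)^A$. The upper bound on $d$ is optimal up to the logarithmic factor. The increments need not be symmetric or log-concave, and every centred lattice distribution with finite support is allowed.
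\end{abstract}

\section{Introduction, assumptions and main results}
\subsection{Introduction}

A large system of non-intersecting random walks is expected to forget the distribution of its increments and to show the local statistics of random matrix theory. The Weyl chambers of type C and D differ from that of type A by the presence of a wall, and the statistics to be expected next to the wall are those of a hard edge. We prove this universality for a broad class of increments, with the number of walks almost as large as the number of steps.

Brownian motion in Weyl chambers was studied by Grabiner~\cite{Gr}. Its behaviour at the wall is described by the extended Bessel kernel, see~\cite{TW,KT,LW}, and the corresponding line ensemble was constructed by Wu~\cite{Wu}. Discrete models with a wall have also been solved exactly, see for example~\cite{BK}. These results rest on determinantal formulas, which are not available when the walks can jump over each other.

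For general increments and a fixed number $d$ of walks, the conditioned process was constructed in~\cite{EK,DW10} for type A and, under a symmetry assumption, in~\cite{KS} for types C and D. General cones are treated in~\cite{DW15}. Denisov, FitzGerald and Zhang~\cite{DFZ} removed the symmetry assumption while keeping the moment conditions of~\cite{KS}. They name universality for a growing number of walks in types C and D as a motivation for their work, and leave it open.

The results for growing $d$ and general increments that we know of concern type A. Baik and Suidan~\cite{BS} obtained Tracy--Widom fluctuations when the number of steps is more than exponential in $d$. Denisov, FitzGerald and Wachtel~\cite{DFW} proved convergence to the Airy line ensemble for continuous-time walks with $d=n^a$ and $a<3/50$. Their increments have a log-concave density or satisfy a more general likelihood ratio condition. The number of walks can be comparable to the time for Bernoulli increments, where the model is determinantal and monotone; see Gorin and Petrov~\cite{GP} and Aggarwal~\cite{Ag} for bulk universality in that setting.

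\subsection{Background and notation}

Let $S=(S_1,\ldots,S_d)$ consist of independent random walks started from zero, with increments distributed as $X$. Put
\[
W_\tC=\{0<x_1<x_2<\cdots<x_d\},\qquad W_\tD=\{|x_1|<x_2<\cdots<x_d\}.
\]
We fix $Z\in\{\tC,\tD\}$ and write $W=W_Z$ and $\tau_x=\inf\{t\ge1\colon x+S(t)\notin W\}$. Let
\[
h^\tD(x)=\prod_{i<j}(x_j^2-x_i^2),\qquad h^\tC(x)=h^\tD(x)\prod_ix_i .
\]
Suppose that $X$ is centred, has unit variance and has all moments. By the first theorem of~\cite{DFZ}, see also~\cite{DW15}, the limit
\begin{equation}\label{eq:V}
V(x)=\lim_{t\to\infty}\E[h^Z(x+S(t));\tau_x>t]
\end{equation}
is finite and positive on $W$, and $V(x)=\E[V(x+S(1));\tau_x>1]$. The walk conditioned to stay in $W$ forever is the Markov chain $\xi=(\xi_1,\ldots,\xi_d)$ with law
\begin{equation}\label{eq:doob}
\hP(\xi\in E)=\frac{1}{V(x)}\E[V(x+S(t));\,x+S\in E,\ \tau_x>t]
\end{equation}
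for events $E$ depending on the first $t$ steps. We interpolate its paths linearly.

To describe the limit, put $e^\tC(x)=\sin\pi x$ and $e^\tD(x)=\cos\pi x$. For $x,y\ge0$ let
\begin{equation}\label{eq:kernel}
\mathsf K^Z(s,x;t,y)=
\begin{cases}
\displaystyle\phantom{-}2\int_0^1e^{\pi^2u^2(t-s)/2}e^Z(ux)e^Z(uy)\,du,&s\le t,\\[3mm]
\displaystyle-2\int_1^\infty e^{\pi^2u^2(t-s)/2}e^Z(ux)e^Z(uy)\,du,&s>t.
\end{cases}
\end{equation}
Up to a change of variables this is the extended Bessel kernel, of index $1/2$ in type C and $-1/2$ in type D. At equal times it is the odd or even sine kernel
\[
\mathsf K_0^Z(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)}\mp\frac{\sin\pi(x+y)}{\pi(x+y)},
\]
with the minus sign in type C. We write $\mathcal B^Z=(\mathcal B^Z_1\le\mathcal B^Z_2\le\cdots)$ for the stationary sequence of continuous paths whose positions form a determinantal process with kernel~\eqref{eq:kernel}. A construction is included in Lemma~\ref{lem:flat}.

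\subsection{Assumptions and main results}

\begin{assumptionS}
We have $\E[X]=0$ and $\E[X^2]=1$, and one of the following holds.
\begin{enumerate}
\item[(S1)] $X$ takes finitely many values, and they lie in a lattice $a+b\Z$.
\item[(S2)] $X$ has a density $f$ on $\R$, or a mass function $f$ on a lattice $a+b\Z$, and $C^{-1}f_0\le f\le Cf_0$ for a constant $C$ and a log-concave function $f_0$.
\end{enumerate}
\end{assumptionS}

For example, (S2) holds for any density on a bounded interval that is bounded above and away from zero. It also holds for any density $e^{-U}$ where $U$ is a convex function plus a bounded one.

Let $A$ be a large absolute constant; $A=10^7$ is enough, and we make no attempt to optimise it. The dimension $d=d(n)$ and the starting point $x=x(n)\in W$ will satisfy
\begin{equation}\label{eq:range}
(\log n)^A\le d\le\frac n{(\log n)^A},\qquad x_d\le\frac{\sqrt{nd}}{(\log n)^{12}} .
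\end{equation}
In particular $x=(1,2,\ldots,d)$ is allowed, and no lower bound on the initial gaps is required. Put
\[
\gamma=\pi\sqrt{\frac n{2d}} .
\]

\begin{theorem}\label{thm:main}
Let Assumption (S) and~\eqref{eq:range} hold. Then for every fixed $k$, as $n\to\infty$,
\[
\left(\gamma^{-1}|\xi_j(n+\gamma^2t)|\right)_{j\le k}\ \Rightarrow\ \left(\mathcal B^Z_j(t)\right)_{j\le k}
\]
as processes in $t\in\R$, in the topology of uniform convergence on compact sets. In particular, for $s>0$,
\[
\hP\left(|\xi_1(n)|>\gamma s\right)\to\det\left(I-\mathsf K^Z_0\right)_{L^2(0,s)} .
\]
\end{theorem}

The main step is a local law, which locates the walks near the wall down to a logarithmic number of particles.

\begin{theorem}\label{thm:local}
Let Assumption (S) and~\eqref{eq:range} hold, and put $B=3500$. For large $n$, with probability at least $1-n^{-8}$,
\[
\bigl||\xi_k(t)|-\gamma k\bigr|\le\frac{C\gamma}{\log n}\left(k+\log^Bn\right)
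\]
simultaneously for all $k\le d/(2\log^6n)$ and $|t-n|\le n/(2\log^4n)$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The upper bound on $d$ cannot be improved by more than the logarithmic factor. If $X$ is lattice and $d\ge cn$, then $\gamma^{-1}\xi_1(n)$ lies in a lattice whose span is bounded away from zero. The limiting law is continuous, so Theorem~\ref{thm:main} fails.
\item The lower bound on $d$ comes from the method, in which large deviation estimates must beat powers of $\log n$.
\item We do not treat the bulk or the top paths. Thus Theorem~\ref{thm:main} does not contain the Airy limit of~\cite{DFW}.
\end{enumerate}
\end{remark}

The approach of~\cite{DFW} is to show that $V$ is asymptotically equal to its Brownian counterpart, which restricts $d$ to a small power of $n$. We never compare $V$ with $h^Z$. Instead we pass through a sequence of scales and compare $\xi$ on each of them with an explicit ensemble. This strategy comes from~\cite{Ag} and~\cite{AH}. There it depends on a monotone coupling, which is not available for our walks.

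Our substitute is the switching inequality of Proposition~\ref{prop:switch}. It exchanges pieces of $\xi$ with pieces of an auxiliary family of walks, in the spirit of Sheffield's cluster swapping~\cite{Sh}. Without log-concavity every exchange has a cost. The new point is that the height at which the paths are exchanged can be chosen so that the total cost is negligible. We also borrow the use of a shifted Vandermonde determinant as a superharmonic function from~\cite{DFW}, and resampling between random times from~\cite{CH}.

Section~\ref{sec:prelim} collects estimates for free walks and for $V$. In Section~\ref{sec:switch} we prove the switching inequality, and in Section~\ref{sec:barrier} we deduce a comparison principle from it. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Preliminary estimates}\label{sec:prelim}

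From now on Assumption (S) and~\eqref{eq:range} hold and $n$ is large. The constants $C,c>0$ depend only on the law of $X$. We put
\[
\eta=(\log n)^{-2},\qquad\theta=\eta^{35},\qquad\rho=(1,2,3,\ldots),
\]
where the length of the vector $\rho$ will be clear from the context.

In the lattice case $b$ is the maximal span, and $\mu$ is $b$ times the counting measure on the relevant coset of $b\Z$. In the continuous case $b=0$, $\mu$ is Lebesgue measure, and all references to cosets and rounding are to be ignored. Let $f_m$ be the density of $S_1(m)$ with respect to $\mu$, let $f=f_1$, and let $\varphi_m$ be the centred normal density of variance $m$. Under Assumption (S) the function $f$ is bounded and $X$ has an exponential moment.

\begin{lemma}\label{lem:free}
\begin{enumerate}[(i)]
\item $\P(\max_{t\le m}|S_1(t)|\ge z)\le2\exp(-\min(z^2/3m,\,cz))$ for $z>0$.
\item We have $f_m\le C/\sqrt m$. Let $m$ be large and $1\le\zeta\le m^{1/6}$. If $z$ lies in the coset of $S_1(m)$, $|z|\le\zeta\sqrt m$ and $|z-z'|\le2b$, then
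\[
f_m(z)=\varphi_m(z')\exp\left(O(\zeta^3/\sqrt m)\right).
\]
\item If in addition $|z|\le\zeta\sqrt m/2$, then
\[
\P\left(\max_{t\le m}|S_1(t)|>\zeta\sqrt m\,\Big|\,S_1(m)=z\right)\le C\sqrt m\,e^{-\zeta^2/5}.
\]
\item There is $r_0$ with the following property. If $r\ge r_0$, $\psi$ has Lipschitz constant at most $1/r$ and $|\psi(0)|\le r/2$, then
\[
\P(|S_1(t)-\psi(t)|\le r\text{ for all }t\le m)\ge e^{-C(1+m/r^2)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Doob's inequality and the bound $\E[e^{\lambda X}]\le e^{2\lambda^2/3}$ for small $|\lambda|$. Part (ii) is the classical local limit theorem together with its form for large deviations, due to Richter~\cite{Ri}. For (iii), stop the walk when it first exceeds $\zeta\sqrt m$ in absolute value and bound the density of the remaining steps by $C$. Then apply (i) and divide by $f_m(z)\ge cm^{-1/2}e^{-\zeta^2/8}$.

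For (iv), cut time into blocks of length $\lfloor r^2\rfloor$. By Donsker's theorem, a walk that starts a block within $r/2$ of $\psi$ stays within $r$ of $\psi$, and ends the block within $r/2$ of it, with probability at least $c$. This is uniform in $\psi$ because the rescaled functions form a compact set.
\end{proof}

We need only a very rough estimate for $V$.

\begin{lemma}\label{lem:V}
For all $x,y\in W$ we have $V(y)\le(d(2+y_d))^{Cd^2}V(x)$. Consequently, if $n\le T\le n^2$ and $\ell=d-\lceil\eta^6d\rceil$, then
\begin{equation}\label{eq:apriori}
\hP\left(\max_{t\le T}\xi_\ell(t)>\eta^{-4}\sqrt{dT}\right)\le e^{-d^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $y\in W$ and $z\in\overline W$ we have $h^Z(y+z)\ge h^Z(y)$ and $\tau_{y+z}\ge\tau_y$. Hence $V(y+z)\ge V(y)$ by~\eqref{eq:V}. In particular $V(y)\le V(r\rho)$ for $r\ge2y_d$.

Let $r\ge r_1:=4r_0$ and start the walk at $r\rho$. Require the $k$-th coordinate to stay within $r/4$ of $rk(1+3t/m)$ up to time $m=\lceil dr^2\rceil$. By Lemma~\ref{lem:free}(iv) this has probability at least $e^{-Cd^2}$. On this event the walk stays in $W$ and ends in $2r\rho+\overline W$. Since $V$ is harmonic, $V(2r\rho)\le e^{Cd^2}V(r\rho)$.

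Next choose $M$ such that $X$ charges both $[-M,0]$ and $[1/M,M]$. Say that a step of $S$ has pattern $k$ if its coordinates are non-decreasing, the first $k$ lie in $[-M,0]$ and the others lie in $[1/M,M]$. Each pattern has probability at least $c^d/d!$. Take $\lceil Cd\rceil$ steps of pattern $0$, followed by $\lceil Mr_1\rceil$ steps of each pattern $1,\ldots,d-1$. For large $C$ the walk $S$ then stays in $\overline W_\tC\subset\overline W$ and ends in $r_1\rho+\overline W$. Thus $V(r_1\rho)\le d^{Cd^2}V(x)$, and the first claim follows.

We have $\|S_d(T)\|_p\le CTp$ for $p\ge1$. So the first claim, \eqref{eq:doob} and the Cauchy--Schwarz inequality give
\[
\hP(\xi\in E)\le e^{Cd^2\log n}\,\P(x+S\in E,\ \tau_x>T)^{1/2}
\]
for events $E$ up to time $T$. On the event in~\eqref{eq:apriori}, at least $\eta^6d$ of the walks $S_k$ exceed $\eta^{-4}\sqrt{dT}/2$. By Lemma~\ref{lem:free}(i) this has probability at most $4^d\exp(-c\eta^{-2}d^2)$ under $\P$, and $\eta^{-2}=\log^4n$.
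\end{proof}

We shall also use the following consequence of Pr\'ekopa's theorem~\cite{Pr} and of concentration for strongly log-concave measures~\cite{Le}. Reweight a Gaussian process by a log-concave function. If a linear functional $l$ had variance at most $s^2$ before the reweighting, then afterwards
\begin{equation}\label{eq:conc}
\P(|l-\E[l]|>z)\le2e^{-z^2/2s^2}.
\end{equation}

\section{The switching inequality}\label{sec:switch}

Fix an interval of integers $J=[t_0,t_1]\subset[0,n^2]$ and a number $\delta\ge\log^3n$, which in the lattice case is a multiple of $b$. The weight of a path $u$ on $J$ is $\mathsf w(u)=\prod_tf(u(t+1)-u(t))$. All paths in this section have positive weight, and two paths that are compared lie in the same coset at each time. In particular, any auxiliary walk paired with $\xi_k$ takes its value at time $t$ in $x_k+at+b\Z$.

\subsection{Exchanging two paths}

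Let $u\le y$ at the times $t_0$ and $t_1$. A \emph{high excursion} is a maximal interval on which $u>y$ that contains a time when $u\ge y+\delta$. Let $\nu$ be the number of high excursions.

\begin{lemma}\label{lem:pair}
There is a measurable map $(u,y)\mapsto(u',y')$ with the following properties.
\begin{enumerate}[(i)]
\item Outside the high excursions $(u',y')=(u,y)$. On them $u'\le u$, $|u'-y|\le C$ and $|y'-u|\le C$.
\item $\mathsf w(u)\mathsf w(y)\le C^\nu\mathsf w(u')\mathsf w(y')$.
\item The pairs with a given $\nu$ split into at most $n^{C\nu}$ classes. On each class the map is injective and preserves the product of the measures $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (S2), exchange the values of $u$ and $y$ on the high excursions. Only the steps into and out of these excursions change the product of the weights. At such a step the two new increments have the same sum as the old ones and lie between them. So (ii) follows from the log-concavity of $f_0$. A class is specified by the list of high excursions, and on it the map permutes coordinates.

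Under (S1), let the open interval $(s,s')$ be a high excursion. The differences $y(s)-u(s)$ and $y(s')-u(s')$ lie in $[0,C]\cap b\Z$. Give $u'$ the increments of $y$, and $y'$ the increments of $u$, on $[s,s']$. To obtain $(u',y')=(u,y)$ at time $s'$, we must correct the sum of the increments of each new path by a bounded element of $b\Z$.

The excursion contains an interval on which $u-y>\delta/2$ and on which $u-y$ makes at least $c\delta$ upward and $c\delta$ downward steps. At an upward step the increment of $y$ is not the largest value of $X$, and that of $u$ is not the smallest. At a downward step the reverse holds. Hence, on this interval, each of the two paths takes some non-maximal increment $\alpha$ and some non-minimal increment $\alpha'$ at least $c\delta$ times each.

The differences $z-\alpha$ and $z-\alpha'$, with $z$ in the support of $X$, generate $b\Z$ as a group and have both signs. They therefore generate $b\Z$ as a semigroup. So each correction can be made by altering at most $C$ increments inside this interval.

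On this interval $u'\le y+C\le u$, and on the rest of the excursion $u'\le y<u$. This gives (i), and (ii) is clear. A class is specified by the high excursions, the altered steps and their old values.
\end{proof}

We say that $u$ has been \emph{lowered against} $y$. By (i),
\begin{equation}\label{eq:pair}
\min(u,y-\delta)\le u'\le\min(u,y+\delta),\qquad|y'-\max(u,y)|\le\delta .
\end{equation}
Reflecting the paths, we can in the same way \emph{raise} $u$ against $y$ when $u\ge y$ at $t_0$ and $t_1$.

\subsection{Exchanging two families}

Let $\xi$ be a path in $W$ and let $2\le\ell\le d$. Let $y$ be a family of paths, some of which, denoted by $y_{[k]}$, are paired with the paths $\xi_k$. We always require $y_{[k+1]}-y_{[k]}>2\delta$ on $J$. We define an exchange at each level $j=0,1,2,\ldots$ in two situations.

\emph{The family $y$ lies above $\xi$.} Here the paired indices are $1,\ldots,\ell$. We require $y_{[1]}>\delta$ on $J$, and $\xi_k\le y_{[k]}$ at $t_0$ and $t_1$. Each $\xi_k$ is lowered against $y_{[k]}+j\delta$. In type D the family must contain one more path $y_*$, with $-y_{[1]}\le y_*<-\delta$ on $J$ and $y_*\le\xi_1$ at $t_0$ and $t_1$. The first path is then also raised against $y_*-j\delta$. The two operations on $\xi_1$ do not interfere, since one acts on its positive values, the other acts on its negative values, and neither changes a sign.

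\emph{The family $y$ lies below $\xi$.} Here the paired indices are $k_0,\ldots,\ell$, where $k_0\in\{1,2\}$. We require $\xi_k\ge y_{[k]}$ at $t_0$ and $t_1$, and either $\ell=d$ or $\xi_\ell\ge y_{[\ell]}$ on $J$. Each $\xi_k$ is raised against $y_{[k]}-j\delta$.

In both situations we undo the shifts by $j\delta$ after the exchange and call the result $(\xi',y')$. It agrees with $(\xi,y)$ at $t_0$ and $t_1$, and the unpaired paths are unchanged.

The path $\xi'$ stays in $W$. Indeed, in the first situation~\eqref{eq:pair} gives, for $k<\ell$,
\[
|\xi'_k|\le\min(|\xi_k|,y_{[k]}+j\delta+\delta)<\min(\xi_{k+1},y_{[k+1]}+j\delta-\delta)\le\xi'_{k+1}.
\]
Moreover $\xi'_\ell\le\xi_\ell$, and $\xi_1'$ has the sign of $\xi_1$. In the second situation the raised paths are ordered by the mirror image of this argument, and $\xi_\ell'=\xi_\ell$ if $\ell<d$. The remaining constraints are preserved because $\xi'\ge\xi$.

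In the two situations we have, respectively,
\begin{equation}\label{eq:yprime}
|y'_{[k]}-\max(\xi_k-j\delta,y_{[k]})|\le\delta,\qquad|y'_{[k]}-\min(\xi_k+j\delta,y_{[k]})|\le\delta .
\end{equation}

\begin{proposition}\label{prop:switch}
Let $Y$ be a family of $N\le n^2$ random walks on $J$, with any initial distribution and with independent increments distributed as $X$. Let $\Psi\in[0,1]$ be a function of $Y(t_1)$. Let $\Lambda$ be an integer and suppose that
\[
\log^4n\le\Lambda\le n^2,\qquad v\ge N(1+|J|/\delta^2)\log^4n .
\]
Let $E$ be an event for $\xi$ on $J$, and let $\mathcal Y,\mathcal Y'$ be measurable sets of families. Suppose that every $y\in\mathcal Y$ lies above every $\xi\in E$, or that every $y\in\mathcal Y$ lies below every $\xi\in E$, with a fixed pairing. Suppose also that $y'\in\mathcal Y'$ for all such pairs and all levels $j\le\Lambda$. Then
\[
\hP(E)\,\E[\Psi;Y\in\mathcal Y]\le\exp\left(\frac{v\log^3n}\Lambda+\log^2n\right)\E[\Psi;Y\in\mathcal Y']+e^{-v}.
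\]
\end{proposition}

\begin{proof}
We first introduce a measure of oscillation. For a path $z$ let $\bar z$ be the step function that starts at $z(t_0)$ and jumps to the current value of $z$ whenever the two differ by at least $\delta/8$. Then $|z-\bar z|<\delta/8$. Let $\mathcal V(z)$ be the total variation of $\bar z$ divided by $\delta$. For a family, let $\mathcal V$ be the sum over its paths.

Put $\lambda=\log^2n$. A jump of $\bar z$ of size $s$ satisfies $\lambda s/\delta\le2\lambda s/\delta-\lambda/8$. Summing over the number $r$ of jumps, their times and their signs, we obtain for a single walk
\[
\E[e^{\lambda\mathcal V}]\le\sum_{r\ge0}(2n^2)^re^{-\lambda r/8}e^{C\lambda^2|J|/\delta^2}\le2e^{C\lambda^2|J|/\delta^2}.
\]
Hence $\E[e^{\lambda\mathcal V(Y)}]\le e^{Cv}$, and so
\begin{equation}\label{eq:osc}
\E[e^{\mathcal V(Y)};\mathcal V(Y)>v]\le e^{-v\log n}.
\end{equation}

Next we choose the level. Fix $\xi\in E$ and $y\in\mathcal Y$ with $\mathcal V(y)\le v$. Let $\nu_i$ be the total number of high excursions at level $i$, and put $\Sigma_j=\sum_{i=j}^\Lambda\nu_i$. Then $\Sigma_0\le n^7$. We claim that some $j\le\Lambda$ satisfies
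\begin{equation}\label{eq:level}
\nu_j\le\epsilon\Sigma_j,\qquad\text{where }\epsilon=8\Lambda^{-1}\log n.
\end{equation}
If~\eqref{eq:level} fails for all $j<\Lambda$, then $\Sigma_\Lambda\le(1-\epsilon)^\Lambda n^7<1$, so it holds for $j=\Lambda$. We perform the exchange at the smallest such level $j$.

Suppose that $\xi_k$ is lowered against $y_{[k]}$; the other cases are symmetric. Let $i\ge j$ and consider a high excursion at level $i$. By Lemma~\ref{lem:pair}(i), the difference $y'_{[k]}-y_{[k]}$ is at most $(i-j)\delta+C$ just before this excursion. It is at least $(i-j+1)\delta-C$ at some time within it. So the difference of the two step functions crosses the middle third of $[(i-j)\delta,(i-j+1)\delta]$ upwards. These thirds are disjoint for different $i$. Therefore $\mathcal V(y')+\mathcal V(y)\ge\Sigma_j/3$, and by~\eqref{eq:level},
\begin{equation}\label{eq:nu}
\nu_j\le3\epsilon(\mathcal V(y')+v).
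\end{equation}

Finally we change variables. By~\eqref{eq:doob}, given the initial point of $Y$, the joint density of $\xi$ and $Y$ is the product of the weights of all paths, the indicator that $\xi$ stays in $W$, and a function of $\xi(t_1)$. Only the weights are affected by the exchange, and $\Psi$ is unchanged.

For given $j$ and $\nu_j=\nu$, Lemma~\ref{lem:pair} splits the pairs $(\xi,y)$ into at most $n^{C\nu}$ classes. On each class the exchange is injective, preserves the reference measure and lowers the density by a factor of at most $C^\nu$. We sum over the classes, over $\nu$ subject to~\eqref{eq:nu}, and over $j$. The integral over $\xi'$ is at most $1$, so
\begin{multline*}
\hP(E)\,\E[\Psi;Y\in\mathcal Y,\mathcal V(Y)\le v]\\
\le2(\Lambda+1)\,\E\left[\Psi\exp\left(C\Lambda^{-1}(\mathcal V(Y)+v)\log^2n\right);Y\in\mathcal Y'\right].
\end{multline*}
It remains to apply~\eqref{eq:osc} to the event $\{\mathcal V(Y)>v\}$ on both sides.
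\end{proof}

\section{Comparison with Brownian watermelons}\label{sec:barrier}

Consider $N$ non-intersecting Brownian bridges $\omega_1<\cdots<\omega_N$ from the point $p_0$ at time $T_0$ to the point $p_1$ at time $T_1$. Put
\[
T=T_1-T_0,\qquad H=\sqrt{NT},\qquad g=\frac HN,\qquad\sigma^2(t)=\frac{(t-T_0)(T_1-t)}T .
\]
Thus $H$ is the order of the height of the ensemble and $g$ is the order of its gaps. Let $p(t)$ interpolate linearly between $p_0$ and $p_1$. Let $q\colon[0,1]\to[-2,2]$ be the quantile function of the semicircle law, which is H\"older continuous with exponent $2/3$. The expected positions of the bridges are close to
\[
\phi_i(t)=p(t)+\sigma(t)\sqrt N\,q(i/N).
\]
We show that these curves act as barriers for $\xi$.

\begin{proposition}\label{prop:barrier}
Suppose that $\theta^{-50}\le N\le2n$, $g\ge\theta^{-50}$, $T\le n^2$ and $|p_0|,|p_1|\le H/\theta$. Let
\[
J=[t_0,t_1]\subset[T_0+\theta T,T_1-\theta T]\cap[0,n^2],\qquad J^\circ=[t_0+\theta T,t_1-\theta T].
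\]
Let $2\le\ell\le d$ and $0\le i_0\le N-\ell$, and put $\psi_k=\phi_{i_0+k}$. Each of the following implications fails with probability at most $n^{-10}$.
\begin{enumerate}[(i)]
\item Suppose that $\psi_1\ge\theta H$ on $J$, and that $|\xi_k|\le\psi_k-\theta H$ at $t_0,t_1$ for $k\le\ell$. Suppose that either $\xi_\ell\le\psi_\ell-\theta H$ on $J$, or else $i_0+\ell=N$ and $\xi_\ell\le H/\theta$ on $J$. Then $\xi_k\le\psi_k+\theta H$ on $J^\circ$ for all $k\le\ell$ with $i_0+k\le(1-\theta)N$.
\item Suppose that $\psi_2\le-\theta H$ on $J$, and that $\xi_k\ge\psi_k+\theta H$ at $t_0,t_1$ for $2\le k\le\ell$. Suppose that either $\ell=d$, or else $\xi_\ell\ge\psi_\ell+\theta H$ on $J$. Then $\xi_k\ge\psi_k-\theta H$ on $J^\circ$ for all $2\le k\le\ell$ with $i_0+k\ge\theta N$.
\end{enumerate}
\end{proposition}

For the rest of this section the parameters are as in the proposition, and $J^\circ$ is not empty.

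\subsection{Estimates for the Brownian ensemble}

Let $\Delta(y)=\prod_{i<j}(y_j-y_i)$ and define
\begin{align*}
F^-_t(y)&=(t-T_0)^{-N^2/2}\Delta(y)\exp\left(-\frac{\sum_i(y_i-p_0)^2}{2(t-T_0)}\right),\\
F^+_t(y)&=(T_1-t)^{-N^2/2}\Delta(y)\exp\left(-\frac{\sum_i(y_i-p_1)^2}{2(T_1-t)}\right).
\end{align*}
These are antisymmetric solutions of the forward and backward heat equations. Hence, for a standard Brownian motion $\mathsf B$ in $\R^N$ and an ordered vector $y$,
\begin{equation}\label{eq:heat}
F^+_s(y)=\E[F^+_{s+m}(y+\mathsf B(m));\ y+\mathsf B\text{ stays ordered on }[0,m]],
\end{equation}
and $F^-$ satisfies the time-reversed identity. Let $\mathcal Z$ be the integral of $F_t^-F_t^+$ over ordered vectors; it does not depend on $t$. With respect to Brownian motion with a Lebesgue distributed starting point, the law of $\omega$ on $J$ has the density
\begin{equation}\label{eq:melon}
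\mathcal Z^{-1}F^-_{t_0}(\omega(t_0))F^+_{t_1}(\omega(t_1))\mathbf 1\{\omega\text{ stays ordered on }J\}.
\end{equation}
This is a log-concave reweighting of independent Brownian bridges, so~\eqref{eq:conc} applies.

The vector $\omega(t)$ has density $F_t^-F_t^+/\mathcal Z$. It is therefore distributed as $p(t)+\sigma(t)(\lambda_i)_{i\le N}$, where $\lambda_i$ are the eigenvalues of a GUE matrix with entries of unit variance. Eigenvalue rigidity~\cite{EYY} and~\eqref{eq:conc} give $|\E[\lambda_i]-\sqrt Nq(i/N)|\le C$. Thus on $J$,
\begin{equation}\label{eq:mean}
|\E[\omega_i(t)]-\phi_i(t)|\le\frac{CH}{\sqrt N},\qquad\left|\frac d{dt}\E[\omega_i(t)]\right|+|\phi_i'(t)|\le\frac C{\theta g}.
\end{equation}

Suppose that $i\le(1-\theta)N$ and $\omega_i(t)>\phi_i(t)+\theta H/3$. Let $r=\lfloor\theta^2N\rfloor$. By the ordering, \eqref{eq:mean} and the H\"older continuity of $q$, the average of $\omega_{i+1}(t),\ldots,\omega_{i+r}(t)$ exceeds its mean by at least $\theta H/4$. Applying~\eqref{eq:conc} with $s^2=T/r$ we get
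\begin{equation}\label{eq:gain}
\P(\omega_i(t)>\phi_i(t)+\theta H/3)\le e^{-c\theta^4N^2}.
\end{equation}
The same bound holds for downward deviations when $i\ge\theta N$.

\subsection{Estimates for the auxiliary walks}

Let $\delta$ be $\theta^7g$ rounded to $b\Z$, and let $m=\lfloor\theta^4\delta^2\rfloor$. A \emph{block} is a time interval of length between $m$ and $2m$. A partition of $J$ into blocks has $O(\theta^{-18}N)$ members, and $\sqrt m\ge c\theta^{-41}$. For increments of size $O(\delta)$ over a block, the relative error in Lemma~\ref{lem:free}(ii) is $O(\theta^{35})$. A factor $\exp(O(\theta^5N^2))$ will be called \emph{negligible}. An error $O(\theta^{35})$ for each path and each block is negligible in total.

Put $\Phi_t^\pm(y)=F_t^\pm(y+10\delta\rho)$ and define the convex sets
\begin{align*}
\mathcal U&=\{y\colon y_{i+1}-y_i\ge-2\delta,\ |y_i|\le3H/\theta\text{ for all }i\},\\
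\mathcal U^*&=\{y\colon y_{i+1}-y_i\ge-9\delta,\ |y_i|\le4H/\theta\text{ for all }i\}.
\end{align*}
For $t\in J$ and $y\in\mathcal U^*$,
\begin{equation}\label{eq:lip}
|\partial_i\log\Phi_t^\pm(y)|\le\sum_{j\ne i}\frac1{\delta|i-j|}+\frac{CH}{\theta^2T}\le\frac{C\log n}\delta .
\end{equation}
Let $Y$ be a family of $N$ independent walks. The discrete analogue of~\eqref{eq:melon} is the measure
\[
\mathsf M(\mathcal A)=\mathcal Z^{-1}\int_{\mathcal U}\Phi^-_{t_0}(y)\,\E\left[\Phi^+_{t_1}(Y(t_1));\,Y(t_1)\in\mathcal U,\ Y\in\mathcal A\,\middle|\,Y(t_0)=y\right]\mu^N(dy).
\]

\begin{lemma}\label{lem:lower}
Let $\mathcal Y$ be the set of families such that $y_{i+1}-y_i>2\delta$ and $|y_i-\phi_i|\le\theta^2H$ on $J$ for all $i$. Then $\mathsf M(\mathcal Y)\ge e^{-C\theta^5N^2}$.
\end{lemma}

\begin{proof}
Partition $J$ into blocks, and call the restriction of a family to their endpoints its skeleton. Let $\mathcal G$ be the set of ordered skeletons that lie within $\theta^2H/2$ of the curves $\phi_i$ and whose increments are at most $\delta/3$ in absolute value. By~\eqref{eq:conc} and~\eqref{eq:mean}, the skeleton of $\omega$ belongs to $\mathcal G$ with probability at least $1/2$. Dropping the ordering constraint inside the blocks in~\eqref{eq:melon}, we find
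\[
\frac12\le\mathcal Z^{-1}\int_{\mathcal G}F^-_{t_0}(\omega(t_0))F^+_{t_1}(\omega(t_1))\prod\varphi\ d\omega,
\]
where the product is over the Gaussian densities of all increments of the skeleton.

Send $\omega\in\mathcal G$ to the skeleton $y$ obtained by rounding $\omega+5\delta\rho$ down to the cosets. By Lemma~\ref{lem:free}(ii), the Gaussian densities may be replaced by the random walk densities of the increments of $y$, at the cost of a negligible factor.

We may also replace $F^\pm(\omega)$ by $\Phi^\pm(y)$. Indeed, the Vandermonde determinant increases. Each coordinate moves by $O(\delta N)$, so the exponent in the Gaussian factor changes by at most
\[
CN\cdot\frac H\theta\cdot\frac{\delta N}{\theta T}\le C\theta^5N^2.
\]

Finally, condition $Y$ on having the skeleton $y$. By Lemma~\ref{lem:free}(iii), with probability at least $1/2$ every walk stays within $\delta$ of its initial value on every block. On this event $Y\in\mathcal Y$.
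\end{proof}

\begin{lemma}\label{lem:upper}
For $t\in J^\circ$ and measurable $G\subset\mathcal U$,
\[
\mathsf M(Y\text{ stays in }\mathcal U\text{ on }J,\ Y(t)\in G)\le e^{C\theta^5N^2}\mathcal Z^{-1}\int_G\Phi^-_t\Phi^+_t\,d\mu^N .
\]
\end{lemma}

\begin{proof}
Let $[s,s']\subset J$ be a block and let $\chi\in\R^N$ be the increment of $Y$ over it. It is enough to show that for $y\in\mathcal U$,
\begin{equation}\label{eq:block}
\E[\Phi^+_{s'}(y+\chi);\,y+\chi\in\mathcal U]\le e^{C\theta^{35}N}\Phi^+_s(y).
\end{equation}
We then iterate~\eqref{eq:block} over $[t,t_1]$. Since $\mu$ is translation invariant, we can treat $[t_0,t]$ in the same way, using $\Phi^-$ and the reversed walks with increments $-X$.

Replace each coordinate with $|\chi_i|>\delta$ by an independent copy conditioned on being at most $\delta$ in absolute value. The new point lies in $\mathcal U^*$. By~\eqref{eq:lip}, each replacement lowers $\Phi^+_{s'}$ by a factor of at most $n^{C|\chi_i|/\delta}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:free}(i),
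\[
\E[n^{C|\chi_i|/\delta};|\chi_i|>\delta]\le Ce^{-c\theta^{-4}}\le\theta^{35}.
\]
The coordinates are independent, so the left-hand side of~\eqref{eq:block} is at most
\[
e^{C\theta^{35}N}\E[\Phi^+_{s'}(y+\chi);\max_i|\chi_i|\le\delta].
\]

By Lemma~\ref{lem:free}(ii) and~\eqref{eq:lip}, at the cost of another such factor we may replace $\chi$ by $\mathsf B(s'-s)$, restricted to $\max_i|\mathsf B_i(s'-s)|\le\delta+b$. Given such an endpoint, each $\mathsf B_i$ stays in $[-3\delta,3\delta]$ with probability at least $1-e^{-c\theta^{-4}}$. If all of them do, then $y+10\delta\rho+\mathsf B$ stays ordered. Now~\eqref{eq:heat} gives~\eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
We can write $\mathsf M(\cdot)=\kappa\,\E[\Psi;Y\in\cdot\,]$. Here $Y(t_0)$ has density proportional to $\Phi^-_{t_0}\mathbf 1_{\mathcal U}$, and $\Psi$ is $\Phi^+_{t_1}\mathbf 1_{\mathcal U}$ divided by its supremum. On $\mathcal U$ we have $\Phi^\pm\le n^{CN^2}$. Integrating over a unit cube centred at $2\rho$ shows that $\mathcal Z\ge\exp(-C\theta^{-3}N^2)$. Hence $\kappa\le\exp(C\theta^{-3}N^2)$.

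We use Proposition~\ref{prop:switch} with $\Lambda=N$, $v=\theta^{-20}N^2$ and $y_{[k]}=y_{i_0+k}$. As $N\ge\theta^{-50}$, its conclusion implies
\begin{equation}\label{eq:applied}
\hP(E)\,\mathsf M(\mathcal Y)\le e^{C\theta^5N^2}\mathsf M(\mathcal Y')+e^{-N^2}.
\end{equation}

(i) Let $E$ be the event that the implication fails, and take $\mathcal Y$ from Lemma~\ref{lem:lower}. In type C every $y\in\mathcal Y$ lies above every $\xi\in E$. In type D we add an independent walk $y_*$, and require in $\mathcal Y$ that it stay within $\delta$ of $-\psi_1+\theta H/2$. Then $y$ again lies above $\xi$. By Lemma~\ref{lem:free}(iv) and~\eqref{eq:mean}, the extra requirement costs a factor $\exp(-C\theta^{-14}N)$, which is negligible. No condition on $y_*$ will be imposed in $\mathcal Y'$.

In the sequence $(y_i)$, replace each paired term $y_{i_0+k}$ by $\max(\xi_k-j\delta,y_{i_0+k})$. The new sequence is still increasing, because either the last paired term is unchanged or there are no terms above it. Its terms are bounded by $2H/\theta$ in absolute value. So~\eqref{eq:yprime} shows that $y'$ stays in $\mathcal U$.

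Since $\Lambda\delta=O(\theta^7H)$, it also follows from~\eqref{eq:yprime} that $y'_i(t)>\phi_i(t)+\theta H/2$ for some $t\in J^\circ$ and some $i\le(1-\theta)N$. Let $\mathcal Y'$ be the set of families with these two properties.

For fixed $i$ and $t$ we apply Lemma~\ref{lem:upper}. In the lattice case, \eqref{eq:lip} allows us to replace the resulting sum by a Lebesgue integral. The shift by $10\delta\rho$ moves each coordinate by $O(\theta^7H)$. Hence~\eqref{eq:gain} and a union bound give $\mathsf M(\mathcal Y')\le e^{-c\theta^4N^2}$. By~\eqref{eq:applied} and Lemma~\ref{lem:lower}, we obtain $\hP(E)\le e^{-c\theta^4N^2}\le n^{-10}$.

(ii) We pair the indices $2,\ldots,\ell$. Every $y\in\mathcal Y$ lies below every $\xi$ for which the implication fails. Replace each paired term by $\min(\xi_k+j\delta,y_{i_0+k})$. The first paired term is unchanged, because $y_{i_0+2}<0<\xi_2$. So the new sequence is increasing and $y'$ stays in $\mathcal U$. The rest of the argument is the same, with downward deviations.
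\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

We start on the macroscopic scale, where the barrier is the upper half of a watermelon.

\begin{lemma}\label{lem:global}
With probability at least $1-3n^{-10}$, for all $t\in[n/2,2n]$ and $2\le k\le d/2$,
\[
\left|\xi_k(t)-\sqrt{2dt}\;q\left(\frac12+\frac k{2d}\right)\right|\le C\eta^6\sqrt{nd}.
\]
\end{lemma}

\begin{proof}
Take $T=\lceil\eta^{-20}n\rceil$, $T_0=-\theta T$ and $J=[0,\lfloor T_1-\theta T\rfloor]$. Then $[n/2,2n]\subset J^\circ$, and $\sigma^2(t)=t(1+O(\eta^{15}))$ on $[n/2,2n]$. In both applications below $N$ is of order $d$, so $\sqrt\theta H=O(\eta^7\sqrt{nd})$.

For the upper bound use Proposition~\ref{prop:barrier}(i) with
\[
\ell=i_0=d-\lceil\eta^6d\rceil,\qquad N=2\ell,\qquad p_0=2\eta^6\sqrt{nd},\qquad p_1=4\eta^{-4}\sqrt{dT}.
\]
We have $\psi_k(t)\ge p(t)\ge p_0$. The condition at $t_0=0$ follows from~\eqref{eq:range}. The condition at $t_1$ and the bound $\xi_\ell\le H/\theta$ hold outside the event in~\eqref{eq:apriori}. For $t\le2n$ we have $p(t)\le p_0+3np_1/T\le C\eta^6\sqrt{nd}$, and the upper bound follows.

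For the lower bound use part (ii) with $\ell=i_0=d$, $N=2d$ and $p_0=p_1=-\eta^6\sqrt{nd}$. At $t_0$ and $t_1$ we have $\psi_k+\theta H\le p_0+C\sqrt\theta H<0<\xi_k$ for $k\ge2$. On $J$ we have $\psi_2\le p_0+CH/N\le-\theta H$. So the hypotheses hold, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $K_0\in[\eta^3d/2,\eta^3d]$ be a power of $2$ and put $K_j=2^{-j}K_0$. Let $j_*$ be the last $j$ with $K_j\ge\theta^{-50}=\log^Bn$, so that $j_*\le2\log n$. Put
\[
R_j=\eta^2n/2+\eta^{-1}\gamma^2K_j .
\]
Let $E_j$ be the event that for all $|t-n|\le R_j$ and $2\le k\le K_j$,
\begin{equation}\label{eq:induction}
\gamma(1-2\eta)^j(k-\eta K_j)\le\xi_k(t)\le\gamma(1+2\eta)^j(k+\eta K_j).
\end{equation}
We have $(1\pm2\eta)^j=1+O(1/\log n)$ for $j\le j_*$, and $|\xi_1|<\xi_2$. So the bound of the theorem holds on $E_0\cap\cdots\cap E_{j_*}$: given $k$, use the largest $j\le j_*$ with $k\le K_j$.

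We have $q(1/2+s)=\pi s+O(s^3)$ and $R_0=O(\eta^2n)$, while $\gamma\eta K_0$ is of order $\eta^4\sqrt{nd}$. Hence $E_0$ holds on the event of Lemma~\ref{lem:global}.

Now suppose that $E_j$ holds for some $j<j_*$, and fix an integer $t_*$ with $|t_*-n|\le R_{j+1}$. Write
\[
K=K_j,\qquad\alpha=\eta K,\qquad\gamma_\pm=\gamma(1\pm2\eta)^j .
\]
We use watermelons with $N=4\lceil\eta^{-2}K\rceil$ paths and $p_0=p_1$, whose time interval is centred at $t_*$. With $s=2(t-t_*)/T$ we then have
\[
\phi_i(t)=p_0+\tfrac12H\sqrt{1-s^2}\,q(i/N).
\]

For the upper bound we use paths from the lower half of the watermelon, which are convex in time. Take $\ell=K$ and $i_0=N/4$. Choose $H$, and hence $T=H^2/N$, together with $p_0$ so that
\[
\frac{Hq'(1/4)}{2N}=(1+2\eta)\gamma_+,\qquad p_0+\frac{Hq(1/4)}2=\frac{\gamma_+\alpha}4 .
\]
Then $g$ is of order $\gamma$, and $H$ is of order $\eta^{-3}\gamma\alpha$. In particular $\theta H=o(\gamma\alpha)$. For $k\le K$ and $s^2=O(\eta^3)$, Taylor's formula gives
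\begin{equation}\label{eq:taylor}
\psi_k(t)=(1+2\eta)\gamma_+k+\frac{\gamma_+\alpha}4+\frac{|q(1/4)|H}4s^2+O(\eta\gamma\alpha).
\end{equation}

Let $J$ be the shortest interval of integers centred at $t_*$ at whose ends the third term in~\eqref{eq:taylor} is at least $\gamma_+\alpha$. At these ends $s^2$ is of order $\eta^3$. So $|J|$ is of order $\eta^{-1/2}\gamma^2K$, which is $o(R_j-R_{j+1})$. Thus~\eqref{eq:induction} holds throughout $J$, and $t_*\in J^\circ$.

We check the hypotheses of Proposition~\ref{prop:barrier}(i) using~\eqref{eq:induction} and~\eqref{eq:taylor}. On $J$ we have $\psi_1\ge\theta H$ and
\[
\psi_K-\theta H\ge\gamma_+(K+2\alpha)\ge\xi_K.
\]
At the ends of $J$ we have $\psi_k-\theta H\ge\gamma_+(k+1+\alpha)\ge|\xi_k|$ for all $k\le K$. Therefore, outside an event of probability $n^{-10}$,
\[
\xi_k(t_*)\le\psi_k(t_*)+\theta H\le(1+2\eta)\gamma_+(k+\alpha/2),\qquad k\le K .
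\]
Since $\alpha/2=\eta K_{j+1}$, this is the upper bound in $E_{j+1}$ at time $t_*$.

For the lower bound take $i_0=3N/4$, and choose $H$ and $p_0$ so that
\[
\psi_k(t)=(1-2\eta)\gamma_-k-\frac{\gamma_-\alpha}4-\frac{q(3/4)H}4s^2+O(\eta\gamma\alpha).
\]
Choose $J$ as before, so that $q(3/4)Hs^2/4\ge\gamma_-\alpha$ at its ends. On $J$ we have $\psi_2\le-\theta H$ and $\psi_K+\theta H\le\gamma_-(K-2\alpha)\le\xi_K$. At the ends of $J$ we have $\psi_k+\theta H\le\gamma_-(k-\alpha)\le\xi_k$ for $2\le k\le K$. By Proposition~\ref{prop:barrier}(ii), outside an event of probability $n^{-10}$,
\[
\xi_k(t_*)\ge(1-2\eta)\gamma_-(k-\alpha/2),\qquad2\le k\le K .
\]
A union bound over $t_*$ and $j$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put
\[
\ell=\lceil\log^Bn\rceil,\qquad R=\lceil\ell^{10}\gamma^2\rceil,\qquad I=[n-R,n+R].
\]
By~\eqref{eq:range} we have $\gamma\ge\ell^{500}$. By Theorem~\ref{thm:local}, with probability tending to one,
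\begin{equation}\label{eq:flat}
\bigl||\xi_k(t)|-\gamma k\bigr|\le\epsilon_n\gamma\ell\qquad\text{for all }k\le4\ell,\ |t-n|\le2R,
\end{equation}
where $\epsilon_n=C/\log n$. So the path $u=\xi_{\ell+1}$ is an almost flat ceiling for the first $\ell$ walks. We replace these walks by Brownian bridges, and then compare the bridges with ensembles under exactly flat ceilings.

For $z\in\R^\ell$ and a ceiling height $u$, let the margin $\mar(z,u)$ be the minimum of
\[
z_2-z_1,\quad\ldots,\quad z_\ell-z_{\ell-1},\quad u-z_\ell,
\]
and of $z_1$ in type C or $z_1+z_2$ in type D. This function is concave, positively homogeneous and $2$-Lipschitz in the maximum norm. Put $\beta=\gamma\ell^{-9}$. We call an integer time $t$ \emph{good} if $\mar((\xi_k(t))_{k\le\ell},u(t))\ge\beta$.

\subsection{Replacing the walks by Brownian bridges}

\begin{lemma}\label{lem:good}
Let $m_1=\lfloor\gamma^2\ell^{-34}\rfloor$. With probability tending to one the following hold.
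\begin{enumerate}[(i)]
\item $|u(t)-u(s)|\le\gamma\ell^{-10}$ for all $s,t\in I$ with $|t-s|\le m_1$.
\item Each of $[n-R,n-R+\gamma^2]$ and $[n+R-\gamma^2,n+R]$ contains a good time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the event that~\eqref{eq:flat} holds but (i) or (ii) fails. We apply Proposition~\ref{prop:switch} on $J=[n-2R,n+2R]$, with $4\ell$ walks paired with $\xi_1,\ldots,\xi_{4\ell}$. Take $\Psi=1$, $\Lambda=\ell$ and $v=\ell^{12}$, and let $\delta$ be $\gamma/20$ rounded down to $b\Z$.

Let $\chi(t)$ equal $2$ on $I$ and $-2$ at the ends of $J$, and be linear in between. Let $\mathcal Y$ be the set of families in which $y_k$ stays within $\delta$ of $\gamma(k/4+\ell\chi(t))$ for every $k$. We start the walks at the nearest points of their cosets to these curves. By Lemma~\ref{lem:free}(iv), $\P(Y\in\mathcal Y)\ge e^{-C\ell^{11}}$.

By~\eqref{eq:flat}, every $y\in\mathcal Y$ lies below every $\xi\in E$. Moreover $\xi_k\le y_k-(j+1)\delta$ on $I$ for $k\le\ell+1$ and $j\le\Lambda$. So Lemma~\ref{lem:pair}(i) gives $y_k'=\xi_k+j\delta+O(1)$ on $I$ for these $k$. Hence $y'$ belongs to the set $\mathcal Y'$ of families with at least one of the following two properties.

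The first is that the path with index $\ell+1$ moves by more than $\gamma\ell^{-10}/2$ within time $m_1$. By Lemma~\ref{lem:free}(i), this has probability at most $e^{-c\ell^{14}}$ for free walks.

The second is that, for some $j\le\Lambda$, the first $\ell+1$ paths shifted by $-j\delta$ have their margin in $[-2\beta,2\beta]$ throughout one of the intervals in (ii). Test this at times spaced by $m_2=\lfloor\gamma^2\ell^{-13}\rfloor$. At each test one of $\ell+1$ linear forms must lie in an interval of length $4\beta$. By Lemma~\ref{lem:free}(ii), given the past this has probability at most $C\ell\beta/\sqrt{m_2}\le C\ell^{-3/2}$.

It follows that $\P(Y\in\mathcal Y')\le e^{-\ell^{13}}$. Proposition~\ref{prop:switch} now gives
\[
\hP(E)\le e^{C\ell^{11}}\left(e^{\ell^{12}-\ell^{13}}+e^{-\ell^{12}}\right)\to0.\qedhere
\]
\end{proof}

Let $t_-$ be the first good time in the first interval in (ii), and let $t_+$ be the last good time in the second. Condition on $t_\pm$ and on all values of $\xi$ other than $\xi_k(t)$ with $k\le\ell$ and $t_-<t<t_+$. With probability tending to one, the times $t_\pm$ exist, Lemma~\ref{lem:good}(i) holds, and
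\begin{equation}\label{eq:ceiling}
L_-\le u\le L_+\quad\text{on }I,\qquad\text{where }L_\pm=(1\pm2\epsilon_n)\gamma\ell .
\end{equation}
These properties are determined by the conditioning. We assume them from now on, and all estimates below are uniform in such data.

Put $z^\pm=(\xi_k(t_\pm))_{k\le\ell}$. For $r\in\R$ let
\[
\Omega_r=\{\omega\colon\mar(\omega(t),u(t))>r\text{ for all real }t\in[t_-,t_+]\}.
\]
Let $\P^{\rm rw}$ and $\P^{\rm bm}$ be the laws of $\ell$ independent random walk bridges and Brownian bridges from $z^-$ to $z^+$. The values of $t_\pm$ do not depend on the paths between them. So by~\eqref{eq:doob} the conditional law of $(\xi_k)_{k\le\ell}$ on $[t_-,t_+]$ is $\P^{\rm rw}(\,\cdot\,|\Omega_0)$.

\begin{lemma}\label{lem:replace}
Uniformly over functionals $G$ with values in $[0,1]$ that satisfy $|G(\omega)-G(\omega')|\le\|\omega-\omega'\|_\infty/\gamma$,
\[
\E^{\rm rw}[G\,|\,\Omega_0]-\E^{\rm bm}[G\,|\,\Omega_0]\to0 .
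\]
\end{lemma}

\begin{proof}
We first bound $\P^{\rm bm}(\Omega_{\beta/4})$ from below. Let $\tilde u$ interpolate $u$ linearly on a partition of $[t_-,t_+]$ into intervals of lengths between $m_1/2$ and $m_1$. Then $|\tilde u-u|\le\gamma\ell^{-10}$ and $|\tilde u'|\le C\ell^{24}/\gamma$. Let $w(t)$ interpolate linearly between $z^-/u(t_-)$ and $z^+/u(t_+)$, and put $\omega^0=\tilde uw$.

By the concavity and homogeneity of the margin, and by~\eqref{eq:ceiling}, we have $\omega^0\in\Omega_{3\beta/4}$. The Dirichlet energy of $\omega^0$ is at most $C\ell R(\ell^{24}/\gamma)^2\le C\ell^{59}$. A Brownian bridge on $[t_-,t_+]$ stays within $\beta/8$ of its mean with probability at least $e^{-CR/\beta^2}\ge e^{-C\ell^{28}}$. So the Cameron--Martin formula gives
\begin{equation}\label{eq:acceptance}
\P^{\rm bm}(\Omega_{\beta/4})\ge e^{-\ell^{60}}.
\end{equation}

The set of pairs $(\omega,r)$ with $\omega\in\Omega_r$ is convex. By Pr\'ekopa's theorem, $\log\P^{\rm bm}(\Omega_r)$ is therefore concave in $r$. Fix $r=\gamma\ell^{-70}$. Comparing the slopes on $[-6r,6r]$ and $[6r,\beta/4]$, and using~\eqref{eq:acceptance}, we get
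\begin{equation}\label{eq:stable}
1\le\frac{\P^{\rm bm}(\Omega_{-6r})}{\P^{\rm bm}(\Omega_{6r})}\le\exp\left(C\ell^{60}r/\beta\right)=e^{C/\ell}.
\end{equation}

Now partition $[t_-,t_+]$ into blocks of lengths between $m$ and $2m$, where $m=\lfloor r^2\ell^{-62}\rfloor$. Under both laws, every path has oscillation at most $r$ on every block, outside an event of probability $e^{-c\ell^{62}}$. For the walks this follows from Lemma~\ref{lem:free}(i). Indeed $f_{t_+-t_-}(z_k^+-z_k^-)\ge c/\sqrt R$, so on any one block the law of the increments of a bridge has density at most $C\sqrt R$ with respect to that of a free walk.

Consider the skeletons on this partition, and round the Brownian skeleton to the cosets. There are $O(\ell^{213})$ increments. For increments of size at most $2r$, the relative error in Lemma~\ref{lem:free}(ii) is $O(\ell^{93}/\sqrt m)=O(\ell^{194}/\gamma)$. Since $\gamma\ge\ell^{500}$, the laws of the two skeletons have density ratio $1+o(1)$ on the set where all increments are at most $2r$.

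Approximating each path by the linear interpolation of its skeleton, we obtain
\begin{align*}
\E^{\rm rw}[G;\Omega_0]&\le(1+o(1))\,\E^{\rm bm}[G+3r/\gamma;\Omega_{-6r}]+e^{-\ell^{61}},\\
\E^{\rm bm}[G;\Omega_{6r}]&\le(1+o(1))\,\E^{\rm rw}[G+3r/\gamma;\Omega_0]+e^{-\ell^{61}}.
\end{align*}
We use these bounds for $G$ and for the constant functional $1$. Together with~\eqref{eq:acceptance} and~\eqref{eq:stable} they prove the lemma.
\end{proof}

\subsection{Brownian bridges under a ceiling}

Consider Brownian motion on $[0,\infty)$, absorbed at zero in type C and reflected at zero in type D. Let $\mathbb Q^u_{y^-,y^+}$ be the law of $\ell$ independent bridges of this process from $y^-$ at time $t_-$ to $y^+$ at time $t_+$, conditioned not to meet and to stay below $u$.

\begin{lemma}\label{lem:flat}
Let $L\sim\gamma\ell$ be a constant ceiling. Under $\mathbb Q^L_{y^-,y^+}$, uniformly in the endpoints, the paths $\gamma^{-1}\omega_j(n+\gamma^2t)$ converge to $\mathcal B^Z$ in the sense of Theorem~\ref{thm:main}. In type D, the probability that $\omega_1$ does not visit zero tends to zero.
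\end{lemma}

\begin{proof}
Put $k_j=j$ in type C and $k_j=j-1/2$ in type D. The one-particle process killed at $L$ has eigenfunctions and eigenvalues
\[
e_j(y)=\sqrt{2/L}\,e^Z(k_jy/L),\qquad\kappa_j=\frac{\pi^2k_j^2}{2L^2}.
\]
By the Karlin--McGregor and Cauchy--Binet formulas, the transition density of $\ell$ particles killed on collision is
\begin{equation}\label{eq:spectral}
\sum_{j_1<\cdots<j_\ell}e^{-(\kappa_{j_1}+\cdots+\kappa_{j_\ell})t}\det(e_{j_i}(y_k))\det(e_{j_i}(y'_k)).
\end{equation}
Let $\Theta(y)=|\det(e_i(y_k))_{i,k\le\ell}|$.

We have $e_j(y)=e_1(y)P_{j-1}(\cos(\pi y/L))$, where $P_{j-1}$ is a Chebyshev polynomial of the second or third kind. It has degree $j-1$ and leading coefficient $2^{j-1}$, and is bounded by $2j$ on $[-1,1]$. By Markov's inequality for polynomials, its divided differences of order less than $\ell$ are bounded by $2j^{2\ell}$. Dividing both determinants by the Vandermonde determinant of the cosines, we get
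\[
|\det(e_{j_i}(y_k))|\le(2j_\ell)^{3\ell^2}\Theta(y).
\]
For $t\ge R/4$, the ratio of the sum of all the other terms in~\eqref{eq:spectral} to the first term is therefore at most
\[
\sum_{j>\ell}j^\ell(2j)^{6\ell^2}e^{-c\ell^8(j-\ell)}=o(1).
\]
Hence on $[n-R/4,n+R/4]$ the law $\mathbb Q^L_{y^-,y^+}$ has density $1+o(1)$ with respect to the stationary Doob transform by $\Theta$.

By the Eynard--Mehta theorem~\cite{EM}, the stationary process is determinantal with kernel
\[
\sum_{j\le\ell}e^{\kappa_j(t-s)}e_j(y)e_j(y')\quad(s\le t),\qquad-\sum_{j>\ell}e^{\kappa_j(t-s)}e_j(y)e_j(y')\quad(s>t).
\]
After rescaling, these are Riemann sums that converge to~\eqref{eq:kernel}, locally uniformly in space. The kernel $\mathsf K_0^Z$ is a projection of infinite rank, so the limit has infinitely many points at each time. Thus the finite-dimensional distributions of the lowest paths converge.

For tightness, restore the sign of the first coordinate in type D. The state space is then convex in both types. The function $\Theta$ is a product of sines and cosines of linear forms, and is log-concave on it. On $[s,t]$ the stationary process is Brownian motion reweighted by $\Theta(\omega(s))\Theta(\omega(t))$ and by the indicator of survival. Its increments are centred, so~\eqref{eq:conc} gives $\E[|\omega_j(t)-\omega_j(s)|^4]\le C|t-s|^2$. This proves tightness, and also constructs $\mathcal B^Z$.

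Finally, a type D system that avoids zero is a type C system. By~\eqref{eq:spectral} and the Cauchy--Schwarz inequality, the stationary type D process avoids zero for a time $t$ with probability at most
\[
\exp\Bigl(-t\sum_{j\le\ell}(\kappa_j^\tC-\kappa_j^\tD)\Bigr)\le e^{-t/L^2}.
\]
For $t=R/2$ this tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The law $\mathbb Q^u_{y^-,y^+}$ is stochastically increasing in $u$, $y^-$ and $y^+$. In type C this is the monotone coupling of~\cite{CH}, and the following argument covers both types. Up to factors depending on one variable, the one-particle transition density is $\sinh(yy'/t)$ or $\cosh(yy'/t)$, and so it is totally positive of order two. Impose the constraints at finitely many times only. Then the densities $\pi_1,\pi_2$ corresponding to ordered boundary data satisfy
\[
\pi_1(\omega)\pi_2(\omega')\le\pi_1(\omega\wedge\omega')\pi_2(\omega\vee\omega').
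\]
This implies stochastic ordering~\cite{KR}. We then let the times become dense; touching a constraint without crossing it has probability zero.

Write $y^\pm=(|z_k^\pm|)_{k\le\ell}$ and $\varrho=L_-/L_+$. By~\eqref{eq:ceiling},
\begin{equation}\label{eq:sandwich}
\mathbb Q^{L_-}_{\varrho y^-,\varrho y^+}\preceq\mathbb Q^u_{y^-,y^+}\preceq\mathbb Q^{L_+}_{y^-,y^+}.
\end{equation}
Couple the three ensembles monotonically. By Lemma~\ref{lem:flat} the outer two have the same scaling limit. So the rescaled difference of their $j$-th paths tends to zero in probability at each time and, by tightness, uniformly on compact sets. The middle ensemble therefore also converges to $\mathcal B^Z$.

In type C, $\mathbb Q^u_{y^-,y^+}$ is exactly $\P^{\rm bm}(\,\cdot\,|\Omega_0)$. In type D, consider the law of $(|\omega_k|)_{k\le\ell}$ under $\P^{\rm bm}(\,\cdot\,|\Omega_0)$. By the reflection principle, it is obtained from $\mathbb Q^u_{y^-,y^+}$ by reweighting. The weight is $1$ if the first path visits zero, and otherwise it is $2$ or $0$, according to whether $z_1^-$ and $z_1^+$ have the same sign. Avoiding zero is an increasing event, so by~\eqref{eq:sandwich} and Lemma~\ref{lem:flat} its probability tends to zero. The two laws are thus asymptotically equal in total variation.

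In both types, then, the rescaled absolute values of the lowest paths converge to $\mathcal B^Z$ under $\P^{\rm bm}(\,\cdot\,|\Omega_0)$. By Lemma~\ref{lem:replace} the same holds under $\P^{\rm rw}(\,\cdot\,|\Omega_0)$. The convergence is uniform over boundary data whose probability tends to one, so it holds under $\hP$. The last assertion of the theorem is the Fredholm determinant formula for the probability that $\mathcal B^Z(0)$ has no point in $[0,s]$.
\end{proof}

\end{document}
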